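# Chromo-Natural Inflation with a Light Higgs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Chromo-Natural Inflation with its original cosine potential fits current CMB data when the SU(2) symmetry is broken by one Higgs doublet with a renormalizable potential and a light radial mode. The gauge field amplifies the Higgs fluctuations, which then perturb the drift velocity of the axion. At leading order in slow roll we derive analytically the scalar and tensor spectra, the superhorizon decay of isocurvature, and the scalar bispectrum. Two explicit examples give $(n_s,r)=(0.968,\,1.8\times10^{-3})$ and $(0.972,\,3.7\times10^{-3})$, with $f_{\rm NL}^{\rm loc}\lesssim1$ and almost completely chiral gravitational waves. We also find that in the previously studied Stueckelberg limit, the vector modes grow far more than the tensor modes used to test linearity.

## 1 Introduction

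Inflation [1] accounts for the size and smoothness of the Universe and for the origin of its structure. Its simplest realizations need a very flat potential. An axion supplies one naturally [2], but only if its decay constant exceeds the Planck mass.

Chromo-Natural Inflation [3] avoids this requirement by coupling the axion to an isotropic SU(2) gauge field, which turns its descent into a slow magnetic drift. The fluctuations rule the model out: either the scalar spectrum is too red or the gravitational waves are too strong [4, 5]. Proposed repairs add a separate inflaton [6], flatten the potential [7], or introduce derivative couplings to gravity [8].

Adshead, Martinec, Sfakianakis and Wyman [9] kept the cosine potential and broke the gauge symmetry instead. With the Higgs boson infinitely heavy, they found numerically that a large gauge boson mass gives acceptable spectra. They left the superhorizon evolution and the non-Gaussianity open, and they tested linearity with the tensor modes, as did the related study [10]. In appendix A we find that the vector modes at their benchmark points grow by a further factor of roughly $e^8$ or more. This puts the linear calculation in doubt.

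In this paper we retain the Higgs boson and take it to be light. A small symmetry-breaking mass is then sufficient, and the model can be solved analytically. The curvature spectrum is

$$
\mathcal P_\zeta=\beta^2\left(\frac{H}{2\pi h}\right)^2\frac{\sinh\pi m}{\pi m\,(1+m^2/4)} ,\tag{1.1}
$$

where $h$ is the Higgs field, $m$ is the gauge field amplitude in Hubble units, and $\beta$ is an explicit integral over the background. This result includes the evolution outside the horizon. We also obtain the bispectrum, prove the leading-order bound $|f^{\rm loc}_{\rm NL}|\le5/(6\beta)$, and give examples with observable $r$ in which the fluctuations of every helicity remain small.

These gains have a cost. The negative Higgs mass squared must cancel the contribution of the gauge field to about 2%, and the initial Higgs value is a free parameter. The large Chern-Simons coupling, which is difficult to obtain from an ultraviolet theory [11], is still required.

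Several ingredients are known. Lozanov, Maleknejad and Komatsu [12] found the mode functions of a doublet in this gauge background. They took a non-negative mass squared, for which the doublet decays outside the horizon. Generating curvature by modulating the inflaton velocity is an idea of Matsuda, also studied by Kobayashi and Mukohyama [13]. Our tensor calculation follows [5, 9]. What is new is that the symmetry-breaking field realizes this modulation, together with the resulting scalar spectrum and bispectrum.

We set $c=\hbar=M_{\rm pl}=1$. All numbers below are evaluations of the displayed formulas; no simulations were performed.

## 2 Chromo-Natural Inflation with a Higgs doublet

With $X$ the axion in units of its decay constant $f$, the action is

$$
S=\int d^4x\sqrt{-g}\Big[\tfrac12R-\tfrac{f^2}{2}(\partial X)^2-V-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}-\tfrac{\lambda}{4}XF^a_{\mu\nu}\tilde F^{a\mu\nu}-|D\Phi|^2-\lambda_h\big(|\Phi|^2-\tfrac{v^2}{2}\big)^2\Big].\tag{2.1}
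$$

Here $V=\mu^4(1+\cos X)$ and $D_\mu=\partial_\mu-igA^a_\mu\sigma^a/2$. We choose the orientation so that the Chern-Simons term is $-\lambda X\,E^a_iB^a_i$, with $E_i^a=F^a_{0i}$.

Write $\Phi=(\varphi_0+i\varphi_a\sigma^a)e/\sqrt2$ with $e=(0,1)^T$. Multiplying $\varphi_0+i\varphi_a\sigma^a$ on the right by a constant SU(2) matrix is a symmetry that leaves $A_\mu$ unchanged. This custodial symmetry relates any two constant Higgs values with the same modulus $h=|\varphi|$.

### 2.1 Background solutions

We take $A^a_0=0$, $A^a_i=a\psi(t)\delta^a_i$ and $\bar\Phi=h(t)e/\sqrt2$. The Higgs current and spatial stress are isotropic because $\{\sigma^i,\sigma^j\}=2\delta^{ij}$. Its charge density and momentum flux vanish because both are proportional to ${\rm Im}(\bar\Phi^\dagger\sigma^a\dot{\bar\Phi})$. Radial motion is therefore consistent with a Friedmann metric, and the equations of motion are

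$$
\begin{aligned}
&f^2(\ddot X+3H\dot X)+3g\lambda\psi^2(\dot\psi+H\psi)=\mu^4\sin X,\\
&\ddot\psi+3H\dot\psi+\big(2H^2+\dot H+2g^2\psi^2+\tfrac14g^2h^2\big)\psi=g\lambda\psi^2\dot X,\\
&\ddot h+3H\dot h+\big[\lambda_h(h^2-v^2)+\tfrac34g^2\psi^2\big]h=0,\\
&3H^2=V+\tfrac12f^2\dot X^2+\tfrac32(\dot\psi+H\psi)^2+\tfrac32g^2\psi^4+\tfrac12\dot h^2+\tfrac38g^2\psi^2h^2+\tfrac{\lambda_h}4(h^2-v^2)^2 .
\end{aligned}\tag{2.2}
$$

It is useful to define

$$
m=\frac{g\psi}{H},\quad M=\frac{gh}{2H},\quad K=\frac{3g^2}{8\lambda_h},\quad p=\frac{\lambda_hv^2-\frac34g^2\psi^2}{3H^2},\quad q=\frac{2\lambda_hh^2}{3H^2},\tag{2.3}
$$

so that $M^2=Kq$. The parameters $m$ and $M$ are the $m_\psi$ and $M_{Z_0}$ of [9].

We work in the drift limit $\lambda\psi/f\gg1$, where the inertia of the axion is negligible. We require $m>\sqrt2$, which avoids the known subhorizon scalar instability [4]. Our expansion parameter is $\epsilon=-\dot H/H^2$, with

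$$
m,\,K\ \text{fixed},\qquad p,\,q=O(\epsilon).\tag{2.4}
$$

The Higgs is then light and $M^2=O(\epsilon)$. In terms of the number of e-folds $N$, eqs. (2.2) reduce to

$$
3g\lambda H\psi^3=\mu^4\sin X,\qquad \lambda m\frac{dX}{dN}=2(1+m^2)+Kq,\qquad \frac{d\ln h}{dN}=p-\frac q2,\tag{2.5}
$$

with $\epsilon=(1+m^2)\psi^2$. The second equation has further $O(\epsilon)$ terms. They do not involve $h$ at this order and do not affect our results.

Since $h^2=4M^2\psi^2/m^2=O(\epsilon^2)$, the $h$-dependent part of the energy density,

$$
\tfrac12\dot h^2-\tfrac32pH^2h^2+\tfrac14\lambda_hh^4,
$$

is only $O(\epsilon^3H^2)$. To the accuracy we need, $H$, $\psi$, $m$ and $p$ are therefore functions of $X$ alone. In particular, $m^3\propto\sin X/(1+\cos X)^2$ increases monotonically. The Higgs affects the background only through the term $Kq$ in the drift velocity.

### 2.2 The Higgs trajectory

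Introduce the clock $d\bar N=\lambda m\,dX/(2+2m^2)$, which depends only on $X$ and agrees with $dN$ at leading order. The last equation in (2.5) is linear in $h^{-2}$. Starting from $h_*$ at time $\bar N_*$, its solution is

$$
h^2=\frac{h_*^2E}{1+h_*^2Q},\qquad E=\exp\int_{\bar N_*}^{\bar N}2p\,d\bar N',\qquad Q=\int_{\bar N_*}^{\bar N}\frac{2\lambda_h}{3H^2}E\,d\bar N' .\tag{2.6}
$$

It follows that

$$
q=\frac{d}{d\bar N}\ln(1+h_*^2Q),\qquad \frac{\partial\ln h}{\partial\ln h_*}=1-w,\qquad w\equiv\frac{h_*^2Q}{1+h_*^2Q}.\tag{2.7}
$$

For $p>0$, the variable $w$ rises from 0 towards 1 and the Higgs loses memory of its initial value.

## 3 The quadratic fluctuation action

Let $\Psi_\mu=\delta A^a_\mu\sigma^a/2$ and $\delta\Phi=(\pi_0+i\pi_a\sigma^a)e/\sqrt2$, and write $\pi=(\pi_0,\boldsymbol\pi)$. In conformal time $\tau$, the quadratic Lagrangian is that of Chromo-Natural Inflation [5] plus

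$$
\delta^2\mathcal L_\pi=\frac{a^2}{2}\Big[(\partial_\tau\pi)^2-(\nabla\pi)^2+ga\psi\,\pi\cdot\mathcal K\pi+3a^2H^2\big((p-\tfrac q2)\pi^2-q\,\pi_0^2\big)\Big],\tag{3.1}
$$

$$
\delta^2\mathcal L_{\rm mix}=-a^2\eta^{\mu\nu}\Big\{g^2(\Psi_\mu\bar\Phi)^\dagger\Psi_\nu\bar\Phi+2g\,{\rm Im}\big[(\bar D_\mu\delta\Phi)^\dagger\Psi_\nu\bar\Phi+(\bar D_\mu\bar\Phi)^\dagger\Psi_\nu\delta\Phi\big]\Big\}.\tag{3.2}
$$

The operator $\mathcal K$ is $-i\boldsymbol\sigma\cdot\nabla$ written in real components:

$$
\mathcal K\pi=\big(\nabla\cdot\boldsymbol\pi,\ \nabla\times\boldsymbol\pi-\nabla\pi_0\big),\qquad\mathcal K^2=-\nabla^2 .\tag{3.3}
$$

We impose the gauge condition $\bar D_i\Psi_i=0$. The Gauss law then involves $-\bar D_i\bar D_i$, whose eigenvalues $(k-jga\psi)^2+(2-j^2)(ga\psi)^2$, with $j=0,\pm1$, are strictly positive. The limit $M\to0$ is therefore regular.

Since $g\bar\Phi=\sqrt2MHe$, every term in (3.2) carries at least one power of $M$. Mixing corrects the Higgs two-point functions only at second order, that is, at $O(M^2)=O(\epsilon)$. The Higgs has no helicity-two component, so it does not mix with the unstable gauge tensor.

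The mass terms in (3.1) and the couplings to the lapse and shift are also slow-roll suppressed. These small effects do accumulate over many e-folds outside the horizon, and we resum them in section 6.

## 4 Scalars

### 4.1 Quantization and initial conditions

At leading order, eq. (3.1) is diagonal in the eigenspaces $\mathcal K=\pm k$. With $x=-k\tau$, the modes $a\pi=u_\pm/\sqrt{2k}$ obey

$$
u_\pm''+\Big(1\mp\frac mx-\frac2{x^2}\Big)u_\pm=0 .\tag{4.1}
$$

This is the equation of [12] at the point where the total mass vanishes. It is the Coulomb wave equation with $\ell=1$ and $\eta=\pm m/2$, and the Bunch-Davies solution is $u_\pm=G_1+iF_1$. As $x\to0$, one has [14]

$$
G_1\to\frac1{3C_1x},\qquad 9C_1^2=(1+\eta^2)\frac{2\pi\eta}{e^{2\pi\eta}-1}.
$$

The modes therefore freeze, with

$$
|xu_\pm|^2\to\mathcal A_\pm=\frac{\pm(e^{\pm\pi m}-1)}{\pi m\,(1+m^2/4)} .\tag{4.2}
$$

The projectors onto the two eigenspaces are $(1\pm\mathcal K/k)/2$. Using $\mathcal K_{00}=0$ and $\mathcal K_{a0}=-ik_a$, we find

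$$
\mathcal P_{\pi_0}=\Big(\frac H{2\pi}\Big)^2\mathcal A,\qquad\mathcal A=\frac{\mathcal A_++\mathcal A_-}{2}=\frac{\sinh\pi m}{\pi m\,(1+m^2/4)},\tag{4.3}
$$

$$
\langle\pi_a(\mathbf k)\pi_0(\mathbf k')\rangle=-i\hat k_a\tanh\frac{\pi m}{2}\,\langle\pi_0(\mathbf k)\pi_0(\mathbf k')\rangle .\tag{4.4}
$$

Each Goldstone component $\pi_a$ has the same power as $\pi_0$.

### 4.2 The axion fluctuation

The other scalar modes are those of the unbroken theory. In the drift limit, rescaling $A\to A/g$ extracts a factor $g^{-2}$ from their action. Expressed in terms of $\lambda\,\delta X$, what remains depends only on $m$ at leading order. Their contribution to the curvature spectrum thus has the form

$$
\mathcal P_\zeta^{(X)}=g^2F(m),\tag{4.5}
$$

with $F$ independent of $\epsilon$. At large $m$, the effective theory of [15] has sound speed $1/\sqrt3$ and gives $F\to\sqrt3/(8\pi^2m^4)$. We will see that (4.5) is an $O(\epsilon)$ fraction of the total.

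## 5 Tensors

The tensor equations are those of [9] with $M\to0$. For the amplified helicity, the canonical gauge tensor $\hat t$ and graviton $\hat\gamma$ satisfy, at leading order in $\psi$,

$$
\hat t''+\Big(1-\frac{2b}x+\frac{\nu^2+\frac14}{x^2}\Big)\hat t=0,\qquad
\hat\gamma''+\Big(1-\frac2{x^2}\Big)\hat\gamma=2\psi\Big(\frac{\hat t'}{x}-\frac{m\hat t}{x}+\frac{m^2\hat t}{x^2}\Big).\tag{5.1}
$$

Here $b=2m+1/m$ and $\nu^2=2m^2+7/4$. Omitting the factor $1/\sqrt{2k}$, the positive frequency solution is $\hat t=e^{\pi b/2}W_{-ib,i\nu}(-2ix)$.

The sourced graviton approaches $x\hat\gamma\to2\psi I$, where

$$
I=\int_0^\infty dx\,\Big(\frac{\sin x}x-\cos x\Big)\Big(\frac{\hat t'}{x}-\frac{m\hat t}{x}+\frac{m^2\hat t}{x^2}\Big).\tag{5.2}
$$

Define $J_n^\pm=\int_0^\infty\hat t\,e^{\pm ix}x^{-n}dx$ by analytic continuation in $n$. The prescription at large $x$ affects only terms that are not exponentially enhanced. Integrating by parts gives

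$$
I=-\tfrac12\sum_\pm\big[-(m\pm i)J_1^\pm+(2+m^2\mp im)J_2^\pm\pm i(2+m^2)J_3^\pm\big].\tag{5.3}
$$

Integrating the equation for $\hat t$ against $e^{\pm ix}$ and $e^{\pm ix}/x$ gives

$$
J_2^\pm=\frac{b}{1+m^2}J_1^\pm,\qquad J_3^\pm=\frac{b\pm i}{2+m^2}J_2^\pm .
$$

Hence

$$
I=-\frac{1+m^2}{2m^2}\big[(m+i)J_1^++(m-i)J_1^-\big].\tag{5.4}
$$

The remaining integrals are standard Mellin transforms [14]:

$$
J_1^+=\frac{\pi e^{\pi b/2}}{\cosh(\pi\nu)\,\Gamma(1+ib)},\qquad
\frac{J_1^+}{J_1^-}=\frac{\Gamma(\frac12+i(b+\nu))\,\Gamma(\frac12+i(b-\nu))}{\Gamma(1+ib)\,\Gamma(ib)} .\tag{5.5}
$$

Up to exponentially small corrections, $|J_1^\pm|^2=(2\pi/b)e^{2\pi(b-\nu)}$. Adding the vacuum fluctuations of both helicities, we obtain

$$
\mathcal P_\gamma=\frac{H^2}{\pi^2}\big(2+\psi^2\mathcal T\big),\qquad
\mathcal T=\frac{8\pi(1+m^2)^3}{m^4b}\,e^{2\pi(b-\nu)}\cos^2\Theta,\tag{5.6}
$$

where $\Theta=\arctan(1/m)+\frac12\arg(J_1^+/J_1^-)$. The degree of circular polarization is $\psi^2\mathcal T/(2+\psi^2\mathcal T)$.

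This amplitude persists outside the horizon. A constant $\gamma$, with the gauge field rescaled accordingly, is a coordinate transformation of the background and so is an exact solution at $k=0$.

## 6 Curvature perturbations and primordial spectra

### 6.1 Curvature perturbations

Outside the horizon each region evolves as a homogeneous universe. The curvature perturbation $\zeta$ then equals the perturbation in the number of e-folds between a flat slice and a final slice of uniform density [16]. This statement is nonlinear and includes the gravitational constraints.

The only homogeneous perturbations that do not decay within a few e-folds are $\delta X$, $\delta h$ and the Goldstone angles. The departure of $\psi$ from (2.5) falls as $a^{-3}$ by the first of eqs. (2.2), and the anisotropic part of the gauge field falls as $\hat t/a\propto a^{-3/2}$. Custodial symmetry makes $N$ independent of the Goldstone angles.

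We place the initial slice shortly after horizon exit. Expanding the drift equation in (2.5) and using (2.7),

$$
N=\int d\bar N-\frac K2\int\frac{d\ln(1+h_*^2Q)}{1+m^2}.\tag{6.1}
$$

Although $Kq=O(\epsilon)$, it acts for $O(1/\epsilon)$ e-folds, so the second term is of order one. Only this term depends on $h_*$. Since $\partial\ln(1+h_*^2Q)/\partial\ln h_*=2w$,

$$
\beta\equiv-\frac{\partial N}{\partial\ln h_*}=K\int_0^1\frac{dw}{1+m^2},\tag{6.2}
$$

where $m$ is regarded as a function of $w$ along the trajectory.

Thus $\zeta=-\beta\pi_0/h_*$ at linear order, and (4.3) gives eq. (1.1). Equivalently,

$$
\mathcal P_\zeta=\frac{g^2\beta^2\mathcal A}{16\pi^2M^2},\qquad r=\frac{4h^2}{\beta^2\mathcal A}\big(2+\psi^2\mathcal T\big),\tag{6.3}
$$

evaluated at horizon exit. The factor $1/M^2=O(1/\epsilon)$ shows that the Higgs contribution dominates (4.5).

To find the tilt, write (6.2) as

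$$
\beta=\int_{\bar N_*} d\bar N\,\frac{Kq}{1+m^2}\exp\Big(-\int_{\bar N_*}^{\bar N}q\,d\bar N'\Big).
$$

Differentiating with respect to the lower limit gives $d\beta/d\bar N_*=q\,[\beta-K/(1+m^2)]$. Together with (1.1) and (2.5), this yields

$$
n_s-1=-2\epsilon+\frac{d\ln\mathcal A}{dN}-2p+q\Big[3-\frac{2K}{(1+m^2)\beta}\Big].\tag{6.4}
$$

The amplification factor tilts the spectrum blue, and the growth of $h$ tilts it red.

### 6.2 Entropy perturbations and isocurvature

At horizon exit the Higgs fluctuation is an entropy mode. Stopping the integral (6.1) at a later time gives its whole subsequent history:

$$
\zeta(N)=-\frac{\pi_0}{h_*}\,K\int_0^{w(N)}\frac{dw}{1+m^2},\qquad\delta\ln h(N)=\big[1-w(N)\big]\frac{\pi_0}{h_*}.\tag{6.5}
$$

As $w\to1$, all regions reach the same trajectory. The entropy mode vanishes and $\zeta$ is conserved thereafter.

### 6.3 The bispectrum

The Cartesian components $\pi$ are Gaussian at leading order. The cubic vertex $\lambda_hh\pi^3$ generates a relative correction of order $q\,\pi/h$, and the induced gauge field generates one of order $M^2\pi/h$. Both are smaller by a factor $\epsilon$ than the terms we keep.

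Using $\partial w/\partial\ln h_*=2w(1-w)$, we find

$$
\varrho\equiv\frac{\partial\ln\beta}{\partial\ln h_*}=\frac{2K}{\beta}\int_0^1\frac{(1-2w)\,dw}{1+m^2}.\tag{6.6}
$$

The weight $1/(1+m^2)$ is positive and decreasing in $w$, so $0\le\varrho<2$. Since $\delta\ln h=\pi_0/h+(\boldsymbol\pi^2-\pi_0^2)/2h^2+\dots$, we have

$$
\zeta=-\frac\beta h\pi_0-\frac\beta{2h^2}\big[(\varrho-1)\pi_0^2+\boldsymbol\pi^2\big].\tag{6.7}
$$

Let $P_\zeta=2\pi^2\mathcal P_\zeta/k^3$. Contracting with (4.3) and (4.4) gives

$$
B_\zeta=\frac1\beta\Big[1-\varrho+\tanh^2\!\Big(\frac{\pi m}2\Big)\,\hat{\mathbf k}_1\cdot\hat{\mathbf k}_2\Big]P_\zeta(k_1)P_\zeta(k_2)+2\ \text{perms}.\tag{6.8}
$$

The first term is local, with

$$
f_{\rm NL}^{\rm loc}=\frac{5(1-\varrho)}{6\beta},\qquad|f_{\rm NL}^{\rm loc}|\le\frac5{6\beta}.\tag{6.9}
$$

The second is the dipole template of [17]. It arises because the gauge field correlates the radial mode with the Goldstones. It cancels at leading order in the squeezed limit, as it must, since a constant Goldstone field is a symmetry transformation.

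## 7 Parameter dependence and observational constraints

The results so far apply anywhere on the cosine. We now construct a family for which the Higgs trajectory is elementary.

The mass $p$ is a small difference of large terms, so we need $\psi$ through $O(\epsilon)$. Write $V=3H^2(1-\delta)$. The Friedmann equation, with $\lambda_hv^2\simeq\frac34g^2\psi^2$, and the first of eqs. (2.5) give

$$
\delta=\tfrac12\psi^2\big[1+(1+\tfrac K4)m^2\big],\qquad\psi^6=\frac{2\mu^4}{3g^2\lambda^2}(1-\delta)\sin^2\frac X2 .\tag{7.1}
$$

Equations (2.5) also give $\tan(X/2)=\lambda m\psi^2$. We take this to be large, so that $\psi$ is nearly constant and $H^{-2}\propto m^2$. Substituting (7.1) into the definition of $p$,

$$
p=\psi^2m^2\,(c_0+c_1m^2)+\frac{m^2}{12}\cos^2\frac X2,\qquad c_1=\frac{4+K}{96}.\tag{7.2}
$$

The constant $c_0$ is set freely by $v$. We choose $\lambda=10^4$, for which the last term is below 2% of $p$ in our examples, and we drop it. The value of $f$ is irrelevant as long as $f\ll\lambda\psi$, so it can be sub-Planckian.

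Now use $s=(1+m^2)/(1+m_*^2)$ as the time variable, where $*$ denotes exit of the pivot scale. It obeys $ds/dN=2\psi^2m^2s$, and (2.6) becomes

$$
E=s^{\,c_0-c_1}e^{c_1(1+m_*^2)(s-1)},\qquad h_*^2Q=\frac{q_*}{2\psi^2m_*^2}\int_1^sE\,\frac{ds'}{s'}.\tag{7.3}
$$

We fix $v$, $\lambda_h/g^2$ and $h_*$ by

$$
c_0-c_1=3,\qquad c_1(1+m_*^2)=1,\qquad q_*=2\psi^2m_*^2 .\tag{7.4}
$$

These choices serve only to simplify the integrals. They give $K=96/(1+m_*^2)-4$ and

$$
1-w=\frac{e^{1-s}}{s^2-2s+2},\qquad p=(3+s)\psi^2m^2,\qquad q=\frac{2\psi^2m^2s^3}{s^2-2s+2}.\tag{7.5}
$$

At the pivot, $h$ has reached half the value at the instantaneous minimum of its potential.

Integrating (6.2) by parts, setting $t=s-1$ and using partial fractions,

$$
\frac{(1+m_*^2)\beta}{K}=1-\int_0^\infty\frac{e^{-t}\,dt}{(1+t)^2(1+t^2)}=\frac12+\frac12\int_0^\infty\frac{t\,e^{-t}\,dt}{1+t^2}=0.6717 .\tag{7.6}
$$

In the same way, $\varrho=(2/0.6717)\int_1^\infty w(1-w)\,ds/s^2\simeq0.30$. The tilt (6.4) becomes

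$$
n_s-1=\epsilon_*\Big[\pi m_*\coth\pi m_*-3-\frac{2m_*^2}{4+m_*^2}-\frac{7.955\,m_*^2}{1+m_*^2}\Big].\tag{7.7}
$$

The running $\alpha_s$ follows by differentiating (6.4) along (7.5).

We set $\epsilon_*=0.01$, which corresponds to about 50 e-folds of drift after the pivot exits, and fix $g$ from $\mathcal P_\zeta=2.1\times10^{-9}$. Table 1 gives two members of the family.

| | A | B |
|---|---|---|
| $m_*$ | 2.5 | 2.7 |
| $K$ | 9.24 | 7.58 |
| $M_*^2$ | 0.159 | 0.133 |
| $\beta$ | 0.856 | 0.614 |
| $\mathcal A$ | 64.0 | 101 |
| $\Theta$ | 1.867 | 1.946 |
| $\mathcal T$ | $1.05\times10^5$ | $3.28\times10^5$ |
| $g$ | $3.4\times10^{-5}$ | $3.4\times10^{-5}$ |
| $\mu$ | $4.6\times10^{-3}$ | $4.2\times10^{-3}$ |
| $v$ | 0.16 | 0.14 |
| $H_*$ | $5.0\times10^{-7}$ | $4.4\times10^{-7}$ |
| $n_s$ | 0.968 | 0.972 |
| $\alpha_s$ | $1\times10^{-4}$ | $3\times10^{-4}$ |
| $r$ | $1.8\times10^{-3}$ | $3.7\times10^{-3}$ |
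| $f_{\rm NL}^{\rm loc}$ | 0.68 | 0.95 |

*Table 1. Parameters and leading-order observables at the pivot scale.*

Planck, SPT, ACT and BICEP/Keck together give $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI shifts the tilt to $0.9728\pm0.0029$ [18]. Point A matches the first result and point B the second. Both satisfy the Planck constraint $f^{\rm loc}_{\rm NL}=-0.9\pm5.1$ [19].

The gravitational waves are more than 98% circularly polarized, with a blue tilt $n_t\simeq\epsilon\,(d\ln\mathcal T/d\ln m-2)\simeq0.12$. The Hubble rate is 9 to 14 times lower than a vacuum interpretation of the same $r$ would imply.

### 7.1 Validity of the linear theory

The statements in this subsection are estimates of terms omitted from the leading-order calculation.

**Slow-roll corrections.** The largest neglected parameter is $M_*^2\simeq0.15$, which changes by about 0.01 per e-fold. We have not computed its coefficient. A coefficient of order one would shift the amplitudes by tens of percent and $n_s$ by up to about 0.01. Such shifts can be absorbed by readjusting $g$ and changing $\lambda_hv^2$ by about 0.3%.

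The axion term (4.5), evaluated with the large-$m$ form of $F$, is at most $3\times10^{-4}$ of the total. The true $F$ would have to be thirty times larger to contribute 1%.

**Size of the fluctuations.** The Higgs and Goldstone fluctuations are $\pi/h\simeq\mathcal P_\zeta^{1/2}/\beta<10^{-4}$ per logarithmic interval in $k$. The vector modes of the gauge field are stable as $M\to0$. The largest fluctuation is therefore the gauge tensor.

Let $x_\pm=b\pm\sqrt{b^2-\nu^2}$ be its turning points. For $x<x_-$, the WKB solution averaged over oscillations is

$$
|\hat t|^2\simeq \frac{2x\,e^{2\pi(b-\nu)}}{\sqrt{(x_--x)(x_+-x)}} .
$$

This gives

$$
\Delta\equiv\frac{g^2\langle\delta A^2\rangle}{a^2H^2}=\frac{g^2}{4\pi^2}\int dx\,x|\hat t|^2\simeq\frac{8g^2}{15\pi^2}\frac{x_-^{5/2}}{\sqrt{x_+-x_-}}\,e^{2\pi(b-\nu)},\tag{7.8}
$$

which is $2\times10^{-6}$ at point A and $4\times10^{-6}$ at point B. Relative to the background, the rms fluctuation is $\sqrt\Delta/m<10^{-3}$.

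**Nonlinear sourcing.** Pairs of gauge tensors source scalars, an effect that strongly constrains the unbroken theory [20]. Here they give $\zeta\sim\Delta/m^2$ directly. They also shift the Higgs mass squared by $O(\Delta H^2)$ for about one Hubble time, giving $\zeta\sim\beta\Delta$.

The second effect is the larger one. It amounts to 3–6% of the linear amplitude, or well under 1% of the power. The associated non-Gaussianity, $f_{\rm NL}\sim(\beta\Delta)^3/\mathcal P_\zeta^2$, is at most a few and is not of local form. It is small compared with the constraint $f_{\rm NL}^{\rm equil}=-26\pm47$ [19].

**Late times.** As $m$ grows, the gauge tensors eventually backreact strongly, as in other models of this type [21]. The conversion of the Higgs fluctuation is nearly complete before this happens. At $m=5$ we have $\Delta\simeq0.04$, still small compared with $3p\simeq0.6$. By then $1-w$ has fallen to 0.01 at point A and 0.02 at point B, and the remaining part of the integral (6.2) is at most about 1% of $\beta$.

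We assume that the end of inflation does not amplify this residual entropy mode. The final stage can also change the total number of e-folds, which is why we specify the examples by $\epsilon_*$.

## 8 Conclusions

We have shown that one light Higgs doublet can bring Chromo-Natural Inflation into agreement with current data, without changing the axion potential or the coupling to gravity. The mechanism differs from that of the Stueckelberg model [9], which relies on a large gauge boson mass. Here the mass is small, and its fluctuations alter the axion drift over many e-folds.

This regime can be solved at leading order in slow roll. Equations (6.3), (6.4) and (5.6) give the spectra, eq. (6.5) gives the superhorizon evolution, and eq. (6.8) gives the bispectrum. The last two were left open in [9]. The examples combine a chiral, blue tensor spectrum at $r\simeq(2\text{–}4)\times10^{-3}$ with local and dipolar non-Gaussianity of order one.

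The tilt is fitted rather than predicted, and its measured value fixes $\lambda_hv^2$ to about one part in $10^3$ at given values of the other parameters. The loop corrections have only been estimated. A full calculation of them, and of the strongly backreacting stage that ends inflation, remains to be done.

## A Vector fluctuations in the Stueckelberg limit

Freeze $h$ and work in unitary gauge. At large $m$ with $\kappa=M^2/m^2$ fixed, the coefficients of the quadratic action vary slowly. We measure the frequency $\omega$ and the physical momentum $y$ in units of $g\psi$. The background equation then reads $\lambda\dot X=2+\kappa$.

Let $\mathbf S$ and $\mathbf T$ be the spin-one generators acting on the spatial and gauge indices of $\delta A$. The covariant curl is $C=yS_z-\mathbf S\cdot\mathbf T$, and the quadratic Lagrangian for nonzero helicity is

$$
2\mathcal L=|\delta\dot A-\bar D\,\delta A_0|^2+\kappa|\delta A_0|^2-\delta A^\dagger U\,\delta A,\qquad U=C^2-\mathbf S\cdot\mathbf T-(2+\kappa)C+\kappa .\tag{A.1}
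$$

The four terms in $U$ come from the square of the perturbed magnetic field, the coupling to the background magnetic field, the Chern-Simons term and the mass. The coupling to the background electric field is smaller by $1/m$.

For helicity two, $\mathbf S\cdot\mathbf T=1$ and $\omega^2=y^2-(4+\kappa)y+2+2\kappa$, in agreement with [9]. The amplitude grows by $e^{S_T}$, where

$$
S_T=m\int_{\omega^2<0}|\omega|\,\frac{dy}{y}=\pi m\Big(2+\frac\kappa2-\sqrt{2+2\kappa}\Big).\tag{A.2}
$$

For helicity one, use the basis $(S_z,T_z)=(1,0),(0,1)$. Then $\mathbf S\cdot\mathbf T=\sigma^1$, and $\bar D\,\delta A_0$ points along $d=(1,\,y-1)$. Eliminating $\delta A_0$ leaves the kinetic and potential matrices

$$
Z=1-\frac{dd^T}{d^2+\kappa},\qquad
U=\begin{pmatrix}(y-1)(y-1-\kappa)&1+\kappa-y\\1+\kappa-y&1+\kappa\end{pmatrix}.\tag{A.3}
$$

We have $\det U=\kappa y(y-1-\kappa)$ and $Ud=(0,\kappa y)$. The condition $\det(U-\omega^2Z)=0$ therefore becomes

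$$
(\omega^2-\omega_1^2)(\omega^2-\omega_2^2)=\kappa\,\omega^2,\qquad\omega_1^2=y(y-1-\kappa),\qquad\omega_2^2=(y-1)^2+1+\kappa .\tag{A.4}
$$

As a check, the roots at large $y$ approach $y^2-y$ and $y^2-(2+\kappa)y$. These are the dispersion relations of the Goldstone mode and of an Abelian gauge mode.

For $0<y<1+\kappa$ there is a negative root $\omega^2=-\Omega^2$. Since $\omega_2^2\ge1+\kappa$, it satisfies

$$
\Omega^2=|\omega_1^2|\,\frac{\Omega^2+\omega_2^2}{\Omega^2+\omega_2^2+\kappa}\ \ge\ |\omega_1^2|\,\frac{1+\kappa}{1+2\kappa}.
$$

The vector growth exponent thus obeys

$$
S_V=m\int_0^{1+\kappa}\Omega\,\frac{dy}y\ \ge\ \frac{\pi m}2\,\frac{(1+\kappa)^{3/2}}{(1+2\kappa)^{1/2}} .\tag{A.5}
$$

Table 2 evaluates these exponents at the four benchmark points in table 1 of [9], for which $g=50\mu^2$.

| $m$ | $M$ | $S_T$ | lower bound on $S_V$ | lower bound on $g\,e^{S_V}$ |
|---|---|---|---|---|
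| 3.22 | 5.39 | 6.5 | 14.6 | 30 |
| 2.99 | 5.67 | 7.2 | 16.2 | 20 |
| 2.68 | 5.99 | 8.7 | 18.6 | 12 |
| 2.50 | 6.17 | 10.1 | 20.4 | 8 |

*Table 2. Leading WKB growth exponents in the Stueckelberg model.*

Reference [9] noted a vector instability but applied its linearity criterion, $g|\sqrt{2k}\,\delta A|\ll2\pi m/M\simeq3$, to the tensors. If the vector amplitude is estimated as $e^{S_V}$, that criterion fails at all four points. The same estimate for the examples of section 7, where $\kappa\ll1$, gives $ge^{S_V}\simeq2\times10^{-3}$.

We have omitted WKB prefactors and $1/m$ corrections. The calculation is therefore evidence that the Stueckelberg benchmarks are nonlinear, not a proof that they are excluded. None of the results in sections 2–7 depends on it.
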